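\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}

\renewcommand{\Pr}{{\mathbb{P}}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\Tree}{\mathbb T}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}

\begin{document}

\title{Counting Solvent Compulsive Gamblers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the {\em compulsive gambler} process on a graph, neighbors who meet
stake everything they own on a fair game. Aldous, Lanoue and Salez showed
that, over large connected $r$-regular graphs, the smallest final density of
solvent agents is asymptotic to $1/r$ and the largest is at least
$(2-o(1))/r$, and that the density on the $r$-regular tree is asymptotic to
$2/r$. We give short proofs of all three statements. The second comes from
summing a geometric series on a complete bipartite graph, and the third from
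counting the games played over one edge. A small addition to the argument
raises the constant in the second statement from $2$ to $e$, which disproves
their conjecture that tree-like graphs are asymptotically extremal.
\end{abstract}

\section{Introduction}
The {\em compulsive gambler} (CG) process of Aldous, Lanoue and Salez
\cite{ALS} is an interacting particle system with a coalescent flavor. Place
an agent with one unit of money at each vertex of a finite graph $G$, and
call an agent {\em solvent} while she has any money.
\begin{itemize}
\item Each edge carries an independent rate-$1$ Poisson process of meetings
between its two ends.
\item If solvent agents with fortunes $x$ and $y$ meet, the first takes all
of $x+y$ with probability $x/(x+y)$, and otherwise the second does.
\end{itemize}
After two agents have met, at least one of them is insolvent forever. So only
the first meeting time $\tau_{ij}$ on each edge matters, and as in
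\cite{ALS} we change time to make the $\tau_{ij}$ independent
Uniform$(0,1)$. A {\em survivor} is an agent who is solvent at time $1$. No
two survivors are adjacent.

\subsection{Results}
Write $\rho(G)$ for the expected proportion of survivors. For $r\ge3$ put
\[
a_*(r)=\inf_{(G_n)}\liminf_n\rho(G_n),\qquad
a^*(r)=\sup_{(G_n)}\limsup_n\rho(G_n),
\]
where $(G_n)$ ranges over sequences of connected $r$-regular graphs, $G_n$
having $n$ vertices ($n$ large, $nr$ even). Write $\rho(\Tree_r)$ for the
probability that a given agent survives on the infinite $r$-regular tree
$\Tree_r$; see section \ref{sec:ruin} for the construction. The main result
of \cite{ALS}, stated there as Proposition 3.2 and Corollary 3.5 (we use the
numbering of the arXiv version), is the following.

\begin{Theorem}
\label{T:main}
As $r\to\infty$,\\
(i) $a_*(r)\sim 1/r$;\\
(ii) $a^*(r)\ge (2-o(1))/r$;\\
(iii) $\rho(\Tree_r)\sim 2/r$.
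\end{Theorem}

Our purpose is to give a simpler, self-contained proof. It is conjectured in
\cite{ALS} that $a^*(r)\sim2/r$. Our proof of (ii) has room to spare, and in
section \ref{sec:e}, which is not needed for the theorem, we use that room
to show that the conjecture is false.

\begin{proposition}
\label{P:e}
$a^*(r)\ge (e-o(1))/r$ as $r\to\infty$.
\end{proposition}

\subsection{Techniques}
The only earlier proof that we know of is the original one. It derives a
nonlinear integral recursion for the generating function of a fortune on a
tree, and estimates the solution through its partial derivatives in two
variables. This gives (iii), and (ii) is then deduced from the existence of
regular graphs converging locally to $\Tree_r$. We need none of these steps.
For (ii) we replace trees by the complete bipartite graph $K_{r,r}$, on
which four survivors are easy to find. For (iii) we count each loss on the
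edge where it occurs, and apply the Cauchy--Schwarz inequality once.

Several ingredients are borrowed. From \cite{ALS} we take the token
representation (Lemma \ref{L:token}), the bound $\rho(G)\ge1/(r+1)$, the
ring of cliques used for (i), and the idea of differentiating the reciprocal
of a survival probability. We reprove the representation from the hook
length formula for forests \cite[section 5.1.4]{Knuth}, and we dispense with
the estimates that \cite{ALS} makes inside a clique. The coin-tossing model
of section \ref{sec:bip} is a variant of the infinite token process of
Lanoue \cite{Lanoue}. Cutting an edge of a tree to gain independence, and
counting monotone paths to construct a process on an infinite graph, are
standard for deposition and annihilation models \cite{MP,PS}. For the
different model in which each game is decided by a fair coin, whatever the
fortunes, see \cite{Krapivsky}.

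\subsection{Directions for future research}
We have no upper bound to match Proposition \ref{P:e}. Does $r\,a^*(r)$
converge, and are rings of complete bipartite graphs asymptotically
extremal? A first step would be to compute the constant $\Ex S$ of section
\ref{sec:bip}, for which we prove only lower bounds.

\section{The basic technique}
\subsection{Labels}
Give the agents independent Uniform$(0,1)$ {\em labels} $U_i$, independent
of the meeting times.

\begin{lemma}[\cite{ALS}]
\label{L:token}
On a finite graph, the law of the CG process is unchanged if every game is
awarded to the player with the smaller label.
\end{lemma}
\begin{proof}
Condition on the meeting times and fix a possible history of games and
winners. Form a forest by making each loser a child of the agent who beat
her. Let $h(i)$ be the size of the subtree rooted at $i$, which is also the
largest fortune that $i$ attains.

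In the CG process each game contributes to the probability of this history
the ratio of the winner's old fortune to her new one. The ratios for the
games won by $i$ telescope to $1/h(i)$, so the probability is
$\prod_i1/h(i)$.

Under the label rule, the history occurs exactly when every $i$ has the
smallest label in her subtree. A root $i$ does so with probability $1/h(i)$,
and given this, the remaining labels in her tree are in uniform random
order. By induction the probability is again $\prod_i1/h(i)$.
\end{proof}

\subsection{Ruin times}
\label{sec:ruin}
From now on we use the label rule. Let $D_i$ be the time at which $i$ loses,
with $D_i=\infty$ for a survivor. Writing $j\sim i$ for adjacency and taking
$\min\emptyset=\infty$, we have
\begin{equation}
\label{rec}
D_i=\min\{\tau_{ij}:\ j\sim i,\ U_j<U_i,\ D_j>\tau_{ij}\}.
\end{equation}
Call a path {\em descending} if the labels decrease along it. By
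(\ref{rec}), $D_i$ is determined by the descending paths from $i$ and the
meeting times on them.

On $\Tree_r$ the expected number of descending paths of length $k$ from $i$
is at most $r^k/k!$, so a.s.\ there are finitely many in all. Hence
(\ref{rec}) defines $D_i$ on $\Tree_r$, and the value agrees with that on
every large enough ball around $i$. Under the original rules the fate of $i$
depends only on the paths from $i$ with decreasing meeting times, and the
same count applies to those. So both versions of the process on $\Tree_r$
are limits of the processes on balls, and Lemma \ref{L:token} gives
$\rho(\Tree_r)=\Pr(D_i=\infty)$.

\section{Regular graphs}
Let $H$ be $K_{r+1}$ or $K_{r,r}$, and remove an edge $\{a,b\}$. Arrange
$\ell\ge2$ copies of the result in a cycle, and join $b$ in each copy to $a$
in the next. This gives a connected $r$-regular graph, which we call a {\em
necklace}. The copies are its {\em beads}, and the vertices $a,b$ of a bead
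are its {\em ports}. All neighbors of a non-port lie in her own bead. A
sequence $(G_n)$ may use a necklace whenever $n$ is a multiple of the bead
size. So an upper bound on $\rho$ for necklaces, uniform in $\ell$, is an
upper bound on $a_*(r)$, and likewise for lower bounds and $a^*(r)$.

\subsection{Complete graphs}
Part (i) of Theorem \ref{T:main} is contained in the next lemma.

\begin{lemma}
$\frac1{r+1}\le a_*(r)\le\frac1{r+1}\left(1+\frac2{r+1}\right)$.
\end{lemma}
\begin{proof}
An agent whose label is smaller than those of her $r$ neighbors survives,
which gives the lower bound. For the upper bound take $H=K_{r+1}$. The ports
are the only non-adjacent pair in a bead, so a bead has at most two
survivors. Except with probability $2/(r+1)$, the smallest label in the bead
belongs to a non-port. She then survives, and being adjacent to the rest of
the bead she is its only survivor.
\end{proof}

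\subsection{Complete bipartite graphs}
\label{sec:bip}
Take $H=K_{r,r}$. For large $r$, the agents with the smallest labels in a
bead look like the following {\em coin-tossing model}. There are agents
$1,2,3,\ldots$, in increasing order of label. Agent $1$ is red, and the
others are colored red or blue by independent fair coins. Two agents are
adjacent when their colors differ, the meeting times are independent
Uniform$(0,1)$, and ruin times are given by (\ref{rec}). Let $S\le\infty$ be
the number of survivors. Part (ii) of Theorem \ref{T:main} follows from the
next two lemmas.

\begin{lemma}
\label{L:limit}
$\liminf_{r}r\,a^*(r)\ge\frac12\Ex S$.
\end{lemma}
\begin{proof}
Fix $k$. List the agents of one bead in increasing order of label, and color
its two sides so that the first agent is red. The first $k$ agents are a
uniform sample, without replacement, from the $2r$ vertices. So as
$r\to\infty$ the probability that they include a port tends to $0$, and
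their colors converge in distribution to those of agents $1,\ldots,k$ in the
coin-tossing model. If they include no port, then every descending path
starting among them stays among them, and two of them are adjacent exactly
when their colors differ. The expected number of survivors in the bead is
therefore at least $\Ex S_k-o(1)$, uniformly in $\ell$, where $S_k$ counts
the survivors among $1,\ldots,k$ in the model. Divide by the bead size $2r$,
let $r\to\infty$, and then let $k\to\infty$.
\end{proof}

\begin{lemma}
\label{L:four}
$\Ex S\ge4$.
\end{lemma}
\begin{proof}
Let $M$ be the length of the initial run of red agents, so that $\Ex M=2$.
These $M$ agents survive. Condition on the colors, and consider a red agent
$k$ preceded by exactly $j\ge1$ blue agents. Each of those blue agents
independently has chance $M/(M+1)$ of meeting one of $1,\ldots,M$ before
meeting $k$, in which case she is insolvent by the time she meets $k$. So
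$k$ survives with probability at least $(M/(M+1))^j$. The number of red
agents between the $j$th and $(j+1)$st blue agents has mean $1$ and is
independent of $M$. Therefore
\[
\Ex S\ \ge\ \Ex\Big[M+\sum_{j\ge1}\Big(\frac M{M+1}\Big)^j\Big]
=\Ex[M+M]=4. \qedhere
\]
\end{proof}

\subsection{The regular tree}
The following bounds give part (iii), and so complete the proof of Theorem
\ref{T:main}.

\begin{lemma}
\label{L:tree}
For $r\ge3$,
\[
\Big(1-\sqrt{2/r}\Big)^2\,\frac2{r+2}\ \le\ \rho(\Tree_r)\ \le\ \frac2{r+2}.
\]
\end{lemma}
\begin{proof}
Fix adjacent agents $o,j$ and write $\tau=\tau_{oj}$. Let $D'_o,D'_j$ be
their ruin times when the edge $oj$ is deleted. These are i.i.d.\ and
independent of $\tau$. For $0\le t\le1$ put
\[
p(t)=\Pr(D_o>t),\qquad q(t)=\Pr(D'_o>t).
\]
Descending paths from agents with labels below $U_o$ avoid $o$, so the
deletion does not change those agents' ruin times. Its only effect on the
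formula (\ref{rec}) for $D_o$ is to remove the term $j$. Thus $o$ loses to
$j$ exactly when
\begin{equation}
\label{lose}
U_j<U_o\quad\mbox{and}\quad \tau<\min(D'_o,D'_j),
\end{equation}
and otherwise $D_o=D'_o$.

By the symmetry between $o$ and $j$, the probability that (\ref{lose}) holds
with $\tau\le t$ is $\frac12\int_0^tq(s)^2ds$. Summing over the $r$
neighbors of $o$,
\begin{equation}
\label{count}
1-p(t)=\frac r2\int_0^tq(s)^2\,ds .
\end{equation}
Next, $D_o\le D'_o$ always, with equality on the event $\{\tau\ge D'_j\}$,
which is independent of $D'_o$. So
\begin{equation}
\label{compare}
(1-\eps)\,q\le p\le q,\qquad\mbox{where }\
\eps=\Pr(\tau<D'_j)=\int_0^1q(s)\,ds.
\end{equation}
The Cauchy--Schwarz inequality and (\ref{count}) give $\eps^2\le2/r$.

The function $q$ is continuous, because a finite $D'_o$ is one of $r-1$
uniform variables, and $p\ge1/(r+1)>0$. Differentiating (\ref{count}) gives
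$(1/p)'=\frac r2(q/p)^2$, and so by (\ref{compare})
\begin{equation}
\label{ode}
\frac r2\ \le\ \Big(\frac1p\Big)'\ \le\ \frac r{2(1-\eps)^2}.
\end{equation}
Integrate over $[0,1]$, using $p(0)=1$ and $p(1)=\rho(\Tree_r)$.
\end{proof}

\paragraph{The error term and the fortunes.}
The finer information in \cite[Lemma 3.4]{ALS} can be read off as well, with
an error of the same order. By (\ref{compare}) and (\ref{ode}),
$(1-\eps)\eps\le\int_0^1p\le\frac2r\log(1+\frac r2)$, so in fact
$\eps=O(r^{-1}\log r)$. Now fix $0<u\le1$ and add the requirement $U_o\le u$
to the events defining $p$ and $q$, keeping the same number $\eps$. The
argument gives (\ref{count}) with $u-p(t)$ on the left, and the inequalities
(\ref{compare}) and (\ref{ode}) are unchanged. Hence, uniformly in $u$ and
$t$, both $p(t)$ and $q(t)$ equal
\[
\big(1+O(r^{-1}\log r)\big)\,\frac{2u}{2+rut}.
\]
These are the quantities $1-\Ex(1-u)^{X}$, where $X$ is the fortune of $o$
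at time $t$ on $\Tree_r$ and on the $(r-1)$-ary tree respectively. Indeed,
on a finite graph the history up to time $t$ constrains only the relative
order of the labels within each tree of its forest. So given that history,
the label of a solvent agent with fortune $X$ is the minimum of $X$
independent uniforms. The identity passes to the limit along balls.

\subsection{From $2$ to $e$}
\label{sec:e}
In Lemma \ref{L:four} only the initial red run was used to eliminate blue
agents. We now let every red agent known to survive join in.

\begin{proof}[Proof of Proposition \ref{P:e}]
By Lemma \ref{L:limit} it is enough to show $\Ex S\ge2e$, and we may assume
$\Ex S<\infty$. Go through the agents of the coin-tossing model in order,
starting by declaring agent $1$ {\em safe}. Give a blue agent $b$ the {\em
deadline}
\[
\Delta_b=\min\{\tau_{ib}:\ i<b,\ i\mbox{ safe}\},
\]
and declare a red agent $k$ safe if $\tau_{bk}>\Delta_b$ for every blue
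$b<k$. By induction, safe agents survive and $D_b\le\Delta_b$. Let $s_k$ be
the number of safe agents among $1,\ldots,k$, and put
\[
W_k=\prod_{b\le k,\ b\ \mathrm{blue}}(1-\Delta_b),\qquad
Z_k=(s_k+W_k)\,e^{W_k}.
\]
We claim that $(Z_k)$ is a martingale. Condition on the colors and meeting
times among $1,\ldots,k$, and write $(s,w)=(s_k,W_k)$. If agent $k+1$ is
red, she is safe with probability $w$, so the mean change in $Z$ is
$+we^w$. If she is blue, then $w$ is multiplied by the maximum of $s$
independent uniforms, so the new value of $Z$ has mean
\[
\int_0^1 s v^{s-1}(s+wv)e^{wv}\,dv=s\big[v^se^{wv}\big]_0^1=se^w ,
\]
and the mean change is $-we^w$. The two colors are equally likely, which
proves the claim. In particular $\Ex Z_k=Z_1=2e$.

Let $s_\infty=\lim_k s_k\le S$. Since
$1+\frac12\sum_k\Ex W_k=\Ex s_\infty<\infty$, we have $W_k\to0$ and hence
$Z_k\to s_\infty$ a.s. Also $Z_k\le e(S+1)$, so dominated convergence gives
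$\Ex S\ge\Ex s_\infty=2e$.
\end{proof}

\end{document}
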